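\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\DP{Daugavet property}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[An isomorphic characterisation of the Daugavet property]
{An isomorphic characterisation of separable spaces with the
Daugavet property}
\author{Claude}
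\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a separable Banach space has an equivalent norm with the
Daugavet property if and only if it contains a nonvoid bounded set in
which every sequence of nonvoid relatively weakly open subsets has a
selection equivalent to the unit vector basis of $\ell_1$. Every
separable superspace of such a space can be renormed so as to contain
it as a rich subspace. We also construct a subspace $Y$ of $L_1$ with
the Radon-Nikod\'ym property such that no space with the Daugavet
property embeds into $L_1/Y$. Thus a question of Pe{\l}czy\'nski has a
negative answer even up to isomorphism.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this paper is the isomorphic content of two isometric
notions, the \DP\ and richness. Our Banach spaces are nonzero and may
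be real or complex; $B(X)$ and $S(X)$ stand for the closed unit ball
and the unit sphere of~$X$. One says that $X$ has the \textit{\DP} if
all operators $T\colon X\to X$ of rank one satisfy
$\|\Id+T\|=1+\|T\|$, as is the case for $C[0,1]$ and $L_1=L_1[0,1]$.
Following \cite{KSW01} and \cite{KKW} we call a closed subspace $Z$ of
$X$ \textit{rich} if the quotient map onto $X/Z$ is narrow. Explicitly,
whenever $x,y\in S(X)$, $\eps>0$ and
$S=\{v\in B(X)\colon \re x^*(v)>\alpha\}$ is a slice with $y\in S$,
there has to be some $v\in S$ with
\begin{equation}\label{eq:rich}
\|x+v\|>2-\eps \quad\text{and}\quad \dist(y-v,Z)<\eps .
\end{equation}
In this case both $X$ and $Z$ have the \DP\ \cite{KSW01}. The only other
fact about the \DP\ that enters our proofs is due to Shvydkoy
\cite{Shv}.

\begin{lemma}\label{l:shv}
Let $X$ have the \DP, $x\in X$ and $\eps>0$. Then every nonvoid
relatively weakly open subset of $B(X)$ contains a point $y$ with
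$\|x+y\|>\|x\|+1-\eps$.
\end{lemma}

(This is usually stated for $\|x\|=1$. For the general case, consider a
functional that norms $x/\|x\|+y$.)

The \DP\ is easily destroyed by renorming, but it has strong isomorphic
consequences. A space with this property fails the Radon-Nikod\'ym
property (RNP), contains $\ell_1$ and does not embed into a space with
an unconditional basis \cite{KSSW}; if it is separable, its unit ball is
not slicely countably determined \cite{AKMMS}. So one would like to know
exactly which spaces can be given an equivalent norm with the \DP. For
two weaker properties of separable spaces, octahedrality and the almost
\DP, the answer is that the space has to contain $\ell_1$
(\cite{God}, \cite{KSW11}). For the \DP\ itself it is sufficient that the
space be separable and contain $C[0,1]$ \cite[Cor.~8.4.12]{KMRW}. It is
also known that a separable superspace $X$ of a space $Z$ with the \DP\
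can be renormed so that the inclusion $J$ satisfies $\|J+T\|=1+\|T\|$ for
all $T\colon Z\to X$ of rank one \cite{KSSW}; this does not give the \DP\
of~$X$. Recently Hamad \cite{Ham} showed that every Banach space is
contained in a space that is not isomorphic to any space with the \DP,
so results of this kind need a restriction on the size of the space.

We solve the problem for separable spaces. The answer
(Theorem~\ref{t:main}) is that \textit{a separable Banach space has an
equivalent norm with the \DP\ if and only if it contains a nonvoid
bounded set $C$ such that, for every sequence $(W_n)$ of nonvoid
relatively weakly open subsets of $C$, there are $x_n\in W_n$ equivalent
to the unit vector basis of~$\ell_1$.} In Section~\ref{sec2} we show
that this condition amounts to a uniform lack of joint continuity of the
duality between $X$ and~$X^*$.

Section~\ref{sec3} contains the construction of the norm. It yields
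more: the norm can be chosen so that any prescribed closed subspace
containing $C$ is rich. This gives an isomorphic characterisation of the
rich subspaces of separable spaces. We also deduce that if a separable
space with the \DP\ is a direct sum of two subspaces, then one of them
can be renormed to have this property.

In Section~\ref{sec4} we turn to quotients. Pe{\l}czy\'nski asked
whether $L_1/Y$ has the \DP\ whenever $Y$ has the RNP
\cite[Section~5]{KKW}. Kadets, Shepelska and Werner \cite{KSW08} proved
that the quotient norm may fail it. We show that \textit{there is a
subspace $Y\subset L_1$ with the RNP such that no subspace of $L_1/Y$ has
the \DP\ in any equivalent norm} (Theorem~\ref{t:quot}). This also
strengthens Talagrand's negative solution of the three-space problem for
$L_1$ \cite{Tal}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wide sets and oscillating pairs}
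\label{sec2}

If $C\subset X$ and $K\subset X^*$, then an \textit{open piece} of $C$ is
a nonvoid relatively weakly open subset, and an open piece of $K$ is a
nonvoid relatively weak$^*$ open subset. For $W\subset X$ and
$U\subset X^*$ we put
$$
U(W)=\{x^*(x)\colon x\in W,\ x^*\in U\}.
$$

\begin{definition}\label{d:wide}
Let $C\subset X$ and $K\subset X^*$ be nonvoid and bounded.
\begin{itemize}
\item[(a)]
$C$ is \textit{wide} if for every sequence $(W_n)$ of open pieces of $C$
there is some $x^*\in X^*$ with $\inf_n \diam x^*(W_n)>0$.
\item[(b)]
$(C,K)$ is an \textit{oscillating pair} in $X$ if there is some
$\delta>0$ such that $\diam U(W)\ge\delta$ for all open pieces $W$ of $C$
and $U$ of~$K$.
\end{itemize}
\end{definition}

The idea of testing a set against countably many of its open pieces is
taken from the theory of slicely countably determined sets \cite{AKMMS}.
Wideness is preserved by isomorphisms. By the Hahn-Banach theorem, a
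subset of a subspace $Z\subset X$ is wide in $Z$ if and only if it is
wide in~$X$.

\begin{prop}\label{p:ball}
If $X$ has the \DP, then $B(X)$ is wide.
\end{prop}

\begin{proof}
Let $W_1,W_2,\dots$ be open pieces of $B(X)$. Using Lemma~\ref{l:shv}
twice at each step we can pick $y_n,y_n'\in W_n$ such that
$$
\Bigl\| \sum_{k=1}^n (y_k-y_k') \Bigr\| > 2n-1 \qquad (n\in\N).
$$
Let $x_n^*\in S(X^*)$ norm this sum. None of the numbers
$\re x_n^*(y_k-y_k')$, $k\le n$, exceeds~$2$, so each of them
exceeds~$1$. Hence a weak$^*$ cluster point $x^*$ of $(x_n^*)$ satisfies
$\diam x^*(W_k)\ge1$ for all~$k$.
\end{proof}

\begin{prop}\label{p:pair}
If $C$ is a wide subset of a separable space $X$, then $(C,K)$ is an
oscillating pair for some $K\subset B(X^*)$.
\end{prop}

\begin{proof}
Call $N\subset B(X^*)$ $\delta$-negligible if there is a sequence $(W_n)$
of open pieces of $C$ such that each $x^*\in N$ satisfies
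$\diam x^*(W_n)<\delta$ for some~$n$. Countable unions of
$\delta$-negligible sets are $\delta$-negligible. If $B(X^*)$ were
$1/m$-negligible for every $m$, then merging the corresponding sequences
would show that $C$ is not wide. So we can fix $\delta>0$ such that
$B(X^*)$ is not $\delta$-negligible.

Let $N_0$ be the union of all $\delta$-negligible open pieces of
$B(X^*)$. The weak$^*$ topology of $B(X^*)$ has a countable base, so
$N_0$ is $\delta$-negligible and $K=B(X^*)\setminus N_0$ is nonvoid. Let
$U=O\cap K$ be an open piece of $K$, where $O$ is an open piece of
$B(X^*)$. Then $U$ is not $\delta$-negligible, for otherwise
$O\subset U\cup N_0$ would be $\delta$-negligible and hence disjoint
from~$K$. In particular, for every open piece $W$ of $C$ there is some
$x^*\in U$ with $\diam x^*(W)\ge\delta$.
\end{proof}

Because the duality is separately continuous, an oscillating pair
realises all finite patterns of zeros and ones.

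\begin{lemma}\label{l:pattern}
Let $(C,K)$ be an oscillating pair. After replacing $C$ and $K$ by open
pieces and multiplying $K$ by a nonzero scalar, we can find a scalar
$\gamma$ with the following property. Given open pieces $W_1,\dots,W_m$
of $C$, open pieces $U_1,\dots,U_n$ of $K$ and numbers
$\theta_{kj}\in\{0,1\}$, there are $x_k\in W_k$ and $x_j^*\in U_j$ such
that
\begin{equation}\label{eq:pattern}
|x_j^*(x_k)-\gamma-\theta_{kj}|<\tfrac1{10}
\qquad (k\le m,\ j\le n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta$ be as in Definition~\ref{d:wide}, and cover $K(C)$ by
finitely many open discs (intervals in the real case) of radius
$\eta=\delta/12$. Replace $C$ and $K$ by open pieces for which $K(C)$
meets as few of these discs as possible. Then $U(W)$ meets the same discs
for all open pieces $W$ of $C$ and $U$ of~$K$. Two of these discs have
centres at distance ${\ge\delta-2\eta=10\eta}$. Multiplying $K$ by a
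scalar, we may suppose that the centres are $\gamma$ and $\gamma+1$ and
that the radius is ${\le 1/10}$. This settles the case $m=n=1$.

In the general case we first choose $x_1$. For $j=1,\dots,n$ in turn,
take $y_j^*\in U_j$ such that
$|y_j^*(x)-\gamma-\theta_{1j}|<1/10$ for some $x\in W_1$, and replace
$W_1$ by the open piece consisting of all such~$x$. Let $x_1$ be a point
of the last of these pieces. Now replace each $U_j$ by
$$
\{x^*\in U_j\colon |x^*(x_1)-\gamma-\theta_{1j}|<\tfrac1{10}\},
$$
which is an open piece since it contains $y_j^*$. Choose
$x_2,\dots,x_m$ in the same way, and finally take the $x_j^*$ from what
is left of the~$U_j$.
\end{proof}

A pair with the property of Lemma~\ref{l:pattern} will be called
\textit{normalised}. Note that the pieces in the lemma need not be
distinct.

\begin{prop}\label{p:equiv}
For a separable Banach space $X$ the following are equivalent.
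\begin{itemize}
\item[(i)] $X$ contains a wide set.
\item[(ii)] There is an oscillating pair in $X$.
\item[(iii)] There is a nonvoid bounded set $C\subset X$ such that for
every sequence $(W_n)$ of open pieces of $C$ some sequence $(x_n)$ with
$x_n\in W_n$ is equivalent to the unit vector basis of~$\ell_1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii) is Proposition~\ref{p:pair}.

(ii) $\Rightarrow$ (iii): We use Rosenthal's argument with independent
sets \cite{Ros}. Let $(C,K)$ be normalised and let $(W_n)$ be a sequence
of open pieces of~$C$. We can choose $x_n\in W_n$ so that for every $n$
all the $2^n$ sets
$$
\{x^*\in K\colon |x^*(x_k)-\gamma-\theta_k|<\tfrac1{10}
\text{ for } k\le n\}, \qquad \theta\in\{0,1\}^n,
$$
are nonvoid. Indeed, to find $x_{n+1}$ apply \eqref{eq:pattern} to
$W_{n+1}$ and to these sets, each of them listed twice. Given scalars
$t_1,\dots,t_n$, pick signs $\sigma_k=\pm1$ with
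$|\sum\sigma_kt_k|\ge\frac12\sum|t_k|$. There is some $l\in K-K$ with
$|l(x_k)-\sigma_k|<1/5$ for $k\le n$, and then
$|l(\sum t_kx_k)|\ge\frac3{10}\sum|t_k|$. Since $C$ and $K$ are bounded,
(iii) follows.

(iii) $\Rightarrow$ (i): Given $(W_n)$, apply (iii) to the sequence
$W_1,W_1,W_2,W_2,\dots$ and take a functional with $x^*(x_{2n})=1$ and
$x^*(x_{2n-1})=0$ for all~$n$.
\end{proof}

For the renorming we need a convex version of an oscillating pair.

\begin{lemma}\label{l:convex}
Let $(C,K)$ be an oscillating pair. Then there are a nonvoid bounded
absolutely convex set $D$ in the linear span of $C$ and a bounded set
$L\subset X^*$ with $0\in L$ such that, for all open pieces $W$ of $D$
and $U$ of $L$, the set $U(W)$ contains every scalar of modulus
${\le 1/2}$.
\end{lemma}

\begin{proof}
We may assume that the pair is normalised. Let $L=K-K$, and let $D$ be
the absolutely convex hull of $C$ in the real case and of $C+iC$ in the
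complex case. Let $W$ and $U$ be given; we may assume that $W$ is convex.

By adding two terms that cancel, one can arrange that the moduli of the
coefficients of an absolutely convex combination add up to exactly~$1$.
In the complex case each coefficient $\lambda$ gives rise to two
coefficients, $\lambda$ and $i\lambda$, of elements of~$C$. So in both
cases a point of $W$ can be written as $\sum_{k=1}^m\lambda_kx_k$ with
$x_k\in C$, where $\sum_k\lambda_kC\subset D$ and
$$
\sum_k|\lambda_k|\le2, \qquad
\sum_k|\re\omega\lambda_k|\ge1 \quad\text{for all scalars $\omega$ with }
|\omega|=1 .
$$
Choose open pieces $W_k$ of $C$ and $U_1,U_2$ of $K$ with
$\sum_k\lambda_kW_k\subset W$ and $U_1-U_2\subset U$. By
\eqref{eq:pattern}, with each $W_k$ listed twice, there are
$l\in U_1-U_2$ and $x_k^+,x_k^-\in W_k$ such that
$|l(x_k^+)-1|<1/5$ and $|l(x_k^-)+1|<1/5$.

Let $H$ be the convex hull of the $2^m$ scalars
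$l(\sum_k\lambda_kx_k^\pm)$. It is a compact subset of $l(W)$. If
$|\omega|=1$ and the $k$th sign is chosen to be that of
$\re\omega\lambda_k$, we get a point $\zeta\in H$ with
$\re\omega\zeta\ge1-2/5$. By the separation theorem, $H$ contains all
scalars of modulus ${\le1/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renorming and rich subspaces}
\label{sec3}

Up to and including Theorem~\ref{t:rich}, $X$ is a separable Banach space
and $Z$ is a closed subspace that contains a wide set. We shall build a
new unit ball of $X$ and a norming set for it at the same time, adding
finitely many vectors and functionals at each step. Constructions in
which a given vector is repeatedly approximated by an average of new ones
go back to Bourgain and Rosenthal \cite{BR80}; they were used in
\cite{KW} and \cite{Ham} to produce spaces with the \DP. There the space
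grows during the construction. Here it is given in advance, and all the
new vectors and functionals have to stay in fixed bounded sets. These
sets are provided by the following lemma.

\begin{lemma}\label{l:room}
There are a bounded, norm open, absolutely convex set $\cA\subset X$
containing the open unit ball and a bounded set $\cB\subset X^*$
containing $B(X^*)$ with the following property. If $a\in\cA$,
$b\in\cB$, $|b(a)|\le1$ and $\zeta$ is a scalar with $|\zeta|\le2$, then
there is a net of pairs $(z_\alpha,\varphi_\alpha)\in Z\times X^*$ such
that $a+z_\alpha\in\cA$, $b+\varphi_\alpha\in\cB$ and
$$
z_\alpha\to0 \text{ weakly}, \qquad
\varphi_\alpha\to0 \text{ weak}^*, \qquad
\varphi_\alpha(z_\alpha)\to\zeta .
$$
\end{lemma}

\begin{proof}
Proposition~\ref{p:pair} and Lemma~\ref{l:convex} supply sets
$D\subset Z$ and $L\subset X^*$. Let $M$ bound the norms of their
elements, choose $R>0$ with $R^2/2\ge 2RM+4$, and put
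$$
\cA=\{w+Rd\colon \|w\|<1,\ d\in D\}, \qquad
\cB=\{w^*+Rl\colon \|w^*\|\le1,\ l\in L\}.
$$
If $a=w+Rd$ and $b=w^*+Rl$ satisfy $|b(a)|\le1$, then
$R^2|l(d)|\le 2+2RM$, and so $|l(d)+\zeta/R^2|\le1/2$. Hence there is a
net $(d_\alpha,l_\alpha)$ in $D\times L$ with $d_\alpha\to d$ weakly,
$l_\alpha\to l$ weak$^*$ and $l_\alpha(d_\alpha)=l(d)+\zeta/R^2$. Put
$z_\alpha=R(d_\alpha-d)$ and $\varphi_\alpha=R(l_\alpha-l)$. Then
$$
\varphi_\alpha(z_\alpha)
=\zeta-R^2(l_\alpha-l)(d)-R^2\,l(d_\alpha-d)\to\zeta ,
$$
and the other requirements are clear.
\end{proof}

We fix such sets $\cA$ and $\cB$. A \textit{configuration} is a pair
$(F,G)$ of finite sets $F\subset\cA$, $G\subset\cB$ such that
$$
|b(a)|<1 \qquad (a\in F,\ b\in G).
$$
Configurations are ordered by inclusion of both components.

The next lemma is the main step. We have to make the values $b_j(a_j)$
of new functionals at new vectors close to~$1$, although all we know
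about the cross terms $b_k(a_j)$, $k\ne j$, is a crude bound. We
therefore proceed by increments so small that the cross terms do no
harm, and repeat the procedure for each of the new pairs separately.

\begin{lemma}\label{l:step}
Let $(F,G)$ be a configuration, $a\in F$, $b\in G$, $x\in X$ and
$\eps>0$. Then there are a larger configuration $(F',G')$ and pairs
$(a_1,b_1),\dots,(a_m,b_m)\in F'\times G'$ such that
\begin{itemize}
\item[(a)] $a_j-a\in Z$ for all $j$,
\item[(b)] $\dist(a,\co\{a_1,\dots,a_m\})<\eps$,
\item[(c)] $|b_j(x)-b(x)|<\eps$ for all $j$,
\item[(d)] $\re b_j(a_j)>1-\eps$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r<1$ with $r>|b(a)|$ and $r>1-\eps/2$. Put
$N=\diam\cA\cdot\diam\cB\ge4$ and $t=(1-r)/N$, and consider the open sets
of scalars
$$
\Omega_s=\{p\colon |p|<r,\ |p-r|<2(1-t)^s\}, \qquad s=0,1,2,\dots.
$$
Then $b(a)\in\Omega_0$, and the map $p\mapsto p+t(r-p)$ sends $\Omega_s$
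into $\Omega_{s+1}$. We keep $r$ and $t$ fixed and first prove the
following.

\smallskip
\textit{Claim. Let $(F,G)$ be any configuration, let $a\in F$ and
$b\in G$ satisfy $b(a)\in\Omega_s$, and let $\eta>0$. Then some larger
configuration contains pairs $(a_j,b_j)$, $j\le m$, with
$b_j(a_j)\in\Omega_{s+1}$ that satisfy {\rm(a)}, {\rm(b)} and {\rm(c)}
with $\eta$ in place of~$\eps$.}
\smallskip

We may take $\eta$ as small as we like. Let $p=b(a)$. Let $P$ be the set
of those $z\in Z$ for which there is some $\varphi\in X^*$ such that
\begin{gather*}
a+z\in\cA, \qquad b+\varphi\in\cB, \qquad |\varphi(z)-(r-p)|<\eta,\\
|b'(z)|<\eta \quad (b'\in G), \qquad
|\varphi(a')|<\eta \quad (a'\in F\cup\{x\}).
\end{gather*}
By Lemma~\ref{l:room}, $0$ is in the weak closure of~$P$. By Mazur's
theorem, some convex combination of finitely many $z_1,\dots,z_m\in P$
has norm ${<\eta}$. Let $\varphi_1,\dots,\varphi_m$ be corresponding
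functionals and put
$$
a_j=a+tz_j\in\cA, \qquad b_j=b+\varphi_j\in\cB .
$$
Then (a), (b) and (c) hold with $\eta$ in place of $\eps$. For $a'\in F$
and $b'\in G$ we have
$$
|b'(a_j)|\le|b'(a)|+\eta, \qquad |b_j(a')|\le|b(a')|+\eta .
$$
Furthermore,
$$
b_k(a_j)=p+\varphi_k(a)+t\,b(z_j)+t\,\varphi_k(z_j)
$$
and $|\varphi_k(z_j)|\le N$, so that
$$
|b_k(a_j)|\le|p|+2\eta+(1-r), \qquad
\bigl|b_j(a_j)-\bigl(p+t(r-p)\bigr)\bigr|\le3\eta .
$$
These bounds do not depend on $m$, and $|p|<r$. Hence, for small $\eta$,
adjoining all the $a_j$ to $F$ and all the $b_j$ to $G$ gives a
configuration, and $b_j(a_j)\in\Omega_{s+1}$. This proves the Claim.

Now choose $n\ge1$ with $2(1-t)^n<\eps/2$, and let $\eta=\eps/n$. Apply
the Claim to the pair $(a,b)$ of the lemma. Then apply it to each of the
resulting pairs, one after the other, always in the largest configuration
obtained so far. Continue for $n$ generations; this takes finitely many
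steps. The errors in (b) and (c) increase by less than $\eta$ from one
generation to the next, so the pairs of the last generation satisfy (a),
(b) and (c). They satisfy (d) because $\re p>r-\eps/2>1-\eps$ for
$p\in\Omega_n$.
\end{proof}

\begin{thm}\label{t:rich}
Let $X$ be a separable Banach space and $Z$ a closed subspace that
contains a wide set. Then there is an equivalent norm on $X$ for which
$Z$ is a rich subspace. In particular, $X$ has the \DP\ in this norm.
\end{thm}

\begin{proof}
Let $(x_n)$ be dense in $X$. Starting from $(\emptyset,\emptyset)$ we
construct an increasing sequence of configurations whose union
$(F_\infty,G_\infty)$ has two properties.
\begin{itemize}
\item[(1)] For every $n$, either $x_n\in F_\infty$ or $|b(x_n)|\ge1$ for
some $b\in G_\infty$.
\item[(2)] For all $a\in F_\infty$, $b\in G_\infty$ and $n,k\in\N$ there
are finitely many pairs $(a_j,b_j)\in F_\infty\times G_\infty$ that
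satisfy (a)--(d) of Lemma~\ref{l:step} with $x=x_n$ and $\eps=1/k$.
\end{itemize}
To meet (1) for a given $n$, let $(F,G)$ be the current configuration. If
$|b(x_n)|\ge1$ for some $b\in G$, there is nothing to do. If not, and if
$x_n\in\cA$, we adjoin $x_n$ to~$F$. Finally, if $x_n\notin\cA$, there is
some $b\in X^*$ with $|b(x_n)|\ge1$ and $|b|<1$ on $\cA$, because $\cA$
is open and absolutely convex. Then $b\in B(X^*)\subset\cB$, and we
adjoin $b$ to~$G$. Each instance of (2) can be met by
Lemma~\ref{l:step} at any time after $a$ and $b$ have appeared. Since
each configuration gives rise to only countably many requirements, a
diagonal enumeration takes care of all of them.

Define
$$
\tn{x}=\sup\{|b(x)|\colon b\in G_\infty\}.
$$
As $\cB$ is bounded, this is a continuous seminorm, and it is ${\le1}$ on
$F_\infty$. By (1), every $x_n$ in the open set $\{x\colon\tn{x}<1\}$
belongs to $F_\infty$. So this set lies in the closure of
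$F_\infty\subset\cA$, and it is bounded. It follows that
$\tn{\,\cdot\,}$ is an equivalent norm and that $F_\infty$ is dense in
its closed unit ball.

We check \eqref{eq:rich} for the new norm. Let $\tn{x}=\tn{y}=1$ and
$\eps>0$, and let $S=\{v\colon\tn{v}\le1,\ \re x^*(v)>\alpha\}$
contain~$y$. After multiplying $x$, $y$ and $S$ by the same scalar of
modulus one, we may assume that $\re b(x)>1-\eps$ for some
$b\in G_\infty$. Pick $a\in F_\infty\cap S$ with $\tn{y-a}<\eps$ and $n$
with $\tn{x-x_n}<\eps$. Take pairs $(a_j,b_j)$ as in (2), where
$1/k\le\eps$ and $\|x^*\|/k<\re x^*(a)-\alpha$. By (b), one of the $a_j$
lies in~$S$. For this $j$ we have, by (c),
$$
\re b_j(x)>\re b_j(x_n)-\eps>\re b(x_n)-2\eps>1-4\eps ,
$$
and so $\tn{x+a_j}>2-5\eps$ by (d). By (a), the new distance from $y-a_j$
to $Z$ is at most $\tn{y-a}<\eps$. Thus $Z$ is rich.
\end{proof}

Putting the pieces together we obtain our main result.

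\begin{thm}\label{t:main}
For a separable Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ has an equivalent norm with the \DP.
\item[(ii)] Some space with the \DP\ embeds isomorphically into $X$.
\item[(iii)] $X$ contains a wide set.
\item[(iv)] There is an oscillating pair in $X$.
\item[(v)] $X$ contains a nonvoid bounded set in which every sequence of
nonvoid relatively weakly open subsets has a selection equivalent to the
unit vector basis of~$\ell_1$.
\end{itemize}
\end{thm}

\begin{proof}
The implication (i) $\Rightarrow$ (ii) is trivial,
(ii) $\Rightarrow$ (iii) follows from Proposition~\ref{p:ball}, and
(iii) $\Rightarrow$ (i) is Theorem~\ref{t:rich} with $Z=X$. The last
three conditions are equivalent by Proposition~\ref{p:equiv}.
\end{proof}

By the result of Hamad quoted in the introduction, (ii) does not imply
(i) without separability. The theorem shows that the injective and the
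projective tensor product of two separable spaces can be renormed to have
the \DP\ as soon as one factor has it, although the tensor norms
themselves may fail it (\cite[Section~4]{KKW}, \cite{Ham}).

In \cite{KKW} rich subspaces of $L_1$ are shown to be very large in an
isometric sense. Up to isomorphism, however, richness puts no restriction
on the position of a subspace.

\begin{cor}\label{c:rich}
A closed subspace $Z$ of a separable Banach space $X$ is rich for some
equivalent norm on $X$ if and only if $Z$ is isomorphic to a space with
the \DP.
\end{cor}

\begin{proof}
Rich subspaces have the \DP. For the converse combine
Proposition~\ref{p:ball} and Theorem~\ref{t:rich}.
\end{proof}

For instance, $C[0,1]$ has an equivalent norm for which a copy of the
Schur space of \cite{KW} is a rich subspace. The next corollary may be
compared with the primariness of $C[0,1]$ \cite{LP} and of $L_1$
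\cite{ES}.

\begin{cor}\label{c:sum}
Let $X_1$ and $X_2$ be separable. Then $X_1\oplus X_2$ has an equivalent
norm with the \DP\ if and only if $X_1$ or $X_2$ has one.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{t:main}. Suppose that $(C,K)$ is an
oscillating pair in $X_1\oplus X_2$, with constant $\delta$, and that
there is no oscillating pair in $X_1$ or in~$X_2$. Let $Q_1$ and $Q_2$ be
the coordinate projections. The pair $(Q_1C,K|_{X_1})$ does not
oscillate. Taking preimages of suitable open pieces, we find open pieces
$W$ of $C$ and $U$ of $K$ with $\diam U(Q_1W)<\delta/2$. The same
argument applied to $(Q_2W,U|_{X_2})$ gives open pieces $W'\subset W$ and
$U'\subset U$ with $\diam U'(Q_2W')<\delta/2$. Then
$\diam U'(W')<\delta$, a contradiction. It remains to apply
Theorem~\ref{t:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Daugavet property and quotients of $L_1$}
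\label{sec4}

We now show that Corollary~\ref{c:sum} fails if the two summands are
replaced by a subspace and the corresponding quotient, even for~$L_1$. We
begin with a criterion that rules out oscillating pairs.

\begin{lemma}\label{l:sublinear}
Let $(P_n)$ be a sequence of finite-rank operators on a Banach space $E$
that converges pointwise to the identity, and put
$$
\beta_m=\sup_{n_1<\dots<n_{2m}}
\Bigl\|\sum_{j=1}^m (P_{n_{2j}}-P_{n_{2j-1}})\Bigr\| .
$$
If $\inf_m\beta_m/m=0$, then no space with the \DP\ embeds isomorphically
into~$E$.
\end{lemma}

\begin{proof}
The space $E$ is separable. If the conclusion fails, there is a
normalised oscillating pair $(C,K)$ in~$E$. Let $M$ bound the norms of
the elements of $C$ and $K$, and let $\theta_j=1$ for even $j$ and
$\theta_j=0$ for odd~$j$. Start with $W_1=C$, $U_1=K$ and $n_0=0$. Given
open pieces $W_j$ and $U_j$, choose $x_j\in W_j$ such that
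$$
U_{j+1}=\{x^*\in U_j\colon |x^*(x_j)-\gamma-\theta_j|<\tfrac1{10}\}
$$
is nonvoid. Then choose $n_j>n_{j-1}$ so large that $x_j$ belongs to
$$
W_{j+1}=\{x\in W_j\colon \|P_{n_j}x-x_j\|<\tfrac1{10M}\}.
$$
This is an open piece, since $P_{n_j}$ has finite rank. If
$x\in W_{2m+1}$ and $x^*\in U_{2m+1}$, then
$|x^*(P_{n_j}x)-\gamma-\theta_j|<1/5$ for $j\le2m$. Therefore
$$
M^2\beta_m\ge
\re\sum_{j=1}^m x^*(P_{n_{2j}}x-P_{n_{2j-1}}x)\ge\tfrac35\,m
$$
for all $m$, contrary to the assumption.
\end{proof}

For the partial sum projections of an unconditional basis the $\beta_m$
are bounded, so the lemma contains the nonembedding theorem of
\cite{KSSW}. We shall apply it to a space with $\beta_m\le m^{2/3}$.

Let $\Delta=\{0,1\}^\N$ with its Haar measure~$\lambda$. A
\textit{cylinder} of length $n$ is a set obtained by fixing the first $n$
coordinates, and $\cS$ is the space of functions that depend on finitely
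many coordinates. For $h\in L_1(\Delta)$ and $n\ge0$ let $h_n$ be the
conditional expectation of $h$ with respect to the first $n$ coordinates,
and let $h_{-1}=0$. For $h\in\cS$ consider the pointwise $3$-variation
$$
V(h)=\sup_{-1\le n_0<\dots<n_k}
\Bigl(\sum_{j=1}^k|h_{n_j}-h_{n_{j-1}}|^3\Bigr)^{1/3}.
$$
Then $V(h)\in\cS$, $|h|\le V(h)$ and $V(h_n)\le V(h)$, and $V$ is
sublinear. L\'epingle's inequality (\cite{Lep}, see also \cite{PX})
states that there is a constant $\kappa$ such that
\begin{equation}\label{eq:lep}
\|V(h)\|_2\le\kappa\|h\|_2 \qquad (h\in\cS).
\end{equation}

Let $E$ be the completion of $L_1(\Delta)$ under the norm
$$
\|f\|_E=\sup\Bigl\{\Bigl|\int fh\,d\lambda\Bigr|\colon
h\in\cS,\ \|V(h)\|_\infty\le1\Bigr\}\le\|f\|_1 ,
$$
and let $T\colon L_1(\Delta)\to E$ be the inclusion. Every $h\in\cS$
defines a functional $\langle\,\cdot\,,h\rangle$ on $E$ of norm
${\le\|V(h)\|_\infty}$. The maps $f\mapsto f_n$ extend to contractive
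finite-rank projections $P_n$ on $E$ with range in $\cS$. They converge
pointwise to the identity, because $\cS$ is dense in~$E$. Since
$\langle P_ne,h\rangle=\langle e,h_n\rangle$, it follows that the
functionals given by $\cS$ separate the points of~$E$.

\begin{prop}\label{p:E}
No space with the \DP\ embeds isomorphically into~$E$.
\end{prop}

\begin{proof}
Let $h\in\cS$ and $n_1<\dots<n_{2m}$. At each point of $\Delta$, the
number $v_j=V(h_{n_{2j}}-h_{n_{2j-1}})$ is the $3$-variation of the
sequence $(h_n)$ over the interval $n_{2j-1}\le n\le n_{2j}$. These
intervals are disjoint, so $\sum_jv_j^3\le V(h)^3$. By H\"older's
inequality,
$$
V\Bigl(\sum_{j=1}^m(h_{n_{2j}}-h_{n_{2j-1}})\Bigr)
\le\sum_{j=1}^m v_j\le m^{2/3}\,V(h).
$$
Hence $\beta_m\le m^{2/3}$, and Lemma~\ref{l:sublinear} applies.
\end{proof}

On the other hand, the norm of $E$ retains a good deal of the
$L_1$-norm. This rests on a standard stopping time correction.

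\begin{lemma}\label{l:stop}
Let $g\in\cS$, $|g|\le1$ and $s>0$. Then there is some $h\in\cS$ with
$$
|h|\le1, \quad \|h\|_1\le\|g\|_1, \quad V(h)\le s+2, \quad
\lambda(\{h\ne g\})\le\kappa^2s^{-2}\|g\|_1
$$
that is constant on every cylinder on which $g$ is constant.
\end{lemma}

\begin{proof}
Consider the stopping time $\tau=\inf\{n\ge0\colon V(g_n)>s\}$ and let
$h=g_\tau$, where $g_\infty=g$. Then $h\in\cS$, and the first two
inequalities hold since $h$ is a conditional expectation of~$g$. We have
$h_n=g_{\min(n,\tau)}$. This sequence has $3$-variation ${\le s}$ before
time $\tau$, makes a jump of modulus ${\le2}$ at time $\tau$ and is
constant afterwards; so $V(h)\le s+2$. The fourth inequality follows from
$\{h\ne g\}\subset\{V(g)>s\}$, \eqref{eq:lep} and
$\|g\|_2^2\le\|g\|_1$. If $g$ is constant on a cylinder, then so are all
the $g_n$, and hence so are $\tau$ and~$h$.
\end{proof}

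An injective operator is called a \textit{semi-embedding} if the image of
the closed unit ball is closed. We shall use the theorem that a separable
Banach space which semi-embeds into a space with the RNP has the RNP
\cite{BR83}.

\begin{prop}\label{p:semi}
$T$ is a semi-embedding.
\end{prop}

\begin{proof}
Let $e$ be in the closure of $T(B(L_1(\Delta)))$. By weak$^*$ compactness
there is a measure $\mu$ on $\Delta$ with $\|\mu\|\le1$ and
$\langle e,h\rangle=\int h\,d\mu$ for all $h\in\cS$. Write
$\mu=f\lambda+\nu$ with $\nu$ singular. Then $\|f\|_1\le1$, and
$e'=e-Tf$ satisfies $\langle e',h\rangle=\int h\,d\nu$ for $h\in\cS$. It
suffices to prove that $\nu=0$, for then $e=Tf$.

Suppose not. Rescaling $e'$ and $\nu$, we may assume that $\|\nu\|=1$.
Fix $n$ such that $\sum_J|\nu(J)|>1/2$, where $J$ runs through the
cylinders of length~$n$. For $\rho>2^n$ let $\cI$ be the family of
maximal cylinders $I$ with $|\nu|(I)>\rho\lambda(I)$. These cylinders are
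pairwise disjoint and different from $\Delta$, and
\begin{equation}\label{eq:cz}
\sum_{I\in\cI}\lambda(I)\le1/\rho, \qquad
|\nu|(I)\le2\rho\lambda(I) \quad (I\in\cI),
\end{equation}
the latter by maximality. The restriction of $|\nu|$ to the complement of
$\bigcup\cI$ is dominated by $\rho\lambda$, so it vanishes. Each
$I\in\cI$ lies in a cylinder of length $n$, and therefore
$\sum_{I\in\cI}|\nu(I)|>1/2$.

Hence there is a finite linear combination $g$ of the functions $\chi_I$,
$I\in\cI$, with coefficients of modulus one, such that
$|\int g\,d\nu|>1/2$. Note that $\|g\|_1\le1/\rho$. Let $h^\rho$ be the
function obtained from $g$ by Lemma~\ref{l:stop} with $s=4\kappa$. Since
$g-h^\rho$ is constant on each $I\in\cI$, \eqref{eq:cz} gives
$$
\Bigl|\int(g-h^\rho)\,d\nu\Bigr|
\le2\cdot2\rho\,\lambda(\{h^\rho\ne g\})\le\tfrac14 .
$$
So $|\langle e',h^\rho\rangle|\ge1/4$ for all $\rho>2^n$. But the
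$h^\rho$ have norm ${\le4\kappa+2}$ in $E^*$, and as $\rho\to\infty$ they
tend to $0$ on the dense subspace $\cS$, because
$\|h^\rho\|_1\le1/\rho$. Thus $\langle e',h^\rho\rangle\to0$, which is a
contradiction.
\end{proof}

\begin{thm}\label{t:quot}
There is a closed subspace $Y$ of $L_1$ with the RNP and the Schur
property such that no space with the \DP\ embeds isomorphically into
$L_1/Y$.
\end{thm}

\begin{proof}
Since $L_1$ is isomorphic to $X=L_1(\Delta)\oplus_\infty\ell_1$, it is
enough to find such a subspace of~$X$. Let $Q\colon\ell_1\to E$ be a
bounded linear surjection and
$$
Y=\{(f,u)\in X\colon Tf=Qu\}.
$$
This is the kernel of the surjection $(f,u)\mapsto Tf-Qu$. So $X/Y$ is
isomorphic to $E$, and the last assertion follows from
Proposition~\ref{p:E}.

The operator $(f,u)\mapsto u$ is injective on $Y$, and it maps $B(Y)$
onto
$$
B(\ell_1)\cap Q^{-1}\bigl(T(B(L_1(\Delta)))\bigr),
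$$
which is closed by Proposition~\ref{p:semi}. Thus $Y$ semi-embeds into
$\ell_1$ and has the RNP.

Finally, let $(f^{(k)},u^{(k)})$ be a weakly null sequence in~$Y$. Then
$\|u^{(k)}\|\to0$, and hence $\|f^{(k)}\|_E\to0$. By Lemma~\ref{l:stop},
every $f\in L_1(\Delta)$ satisfies
$$
\|f\|_1=\sup_{g\in\cS,\ |g|\le1}\Bigl|\int fg\,d\lambda\Bigr|
\le(s+2)\|f\|_E+2\sup_{\lambda(A)\le\kappa^2/s^2}\int_A|f|\,d\lambda
$$
for all $s>0$. The $f^{(k)}$ are uniformly integrable, so
$\|f^{(k)}\|_1\to0$. This proves the Schur property.
\end{proof}

In particular, neither $Y$ nor $L_1/Y$ contains a copy of~$L_1$. The
existence of a subspace with these two properties is Talagrand's theorem
\cite{Tal}. His example cannot be used for Theorem~\ref{t:quot}, because
its quotient does have the \DP\ \cite{KSSW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}
\label{secQ}

We close with two problems that our methods leave open.

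(1) Which nonseparable spaces have an equivalent norm with the \DP? In
particular, is it enough that the space embeds into $\ell_\infty$ and
contains a space with the \DP? The proof of Theorem~\ref{t:rich} can meet
only countably many requirements, but the examples in
\cite[Section~3]{KKW} show that a nonseparable space may well have a
separable rich subspace.

(2) Can the subspace $Y$ in Theorem~\ref{t:quot} be isomorphic to
$\ell_1$? Can it be a translation invariant subspace of $L_1$ of the
circle?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
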